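# A short proof of the magnetic Hopf–Rinow theorem on odd-dimensional spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albers, Benedetti and Maier determined which pairs of points on the standard contact sphere are joined by a magnetic geodesic of prescribed energy. They also computed the Mañé critical value and the Mather set. We give a short, self-contained proof of their whole theorem. One sum-of-squares identity gives the obstruction and the borderline case. One application of the intermediate value theorem gives existence below, at and above the critical value.

## 1. Introduction

Let $S\subset\mathbb C^{n+1}$, $n\ge1$, be the unit sphere. Write $\langle z,w\rangle=\sum z_j\bar w_j$ and $z\cdot w=\operatorname{Re}\langle z,w\rangle$. The sphere carries the round metric and the contact form $\alpha_z(v)=\frac12\,iz\cdot v$, whose Reeb field is $R_z=2iz$.

A *magnetic geodesic* is a curve $\gamma\colon\mathbb R\to S$ such that
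$$(\nabla_{\dot\gamma}\dot\gamma)\cdot w=d\alpha(\dot\gamma,w)\qquad\text{for all }w\in T_\gamma S.$$
Its *energy* $\frac12|\dot\gamma|^2$ is constant. Let $\mathcal G_k(p,q)$ be the set of magnetic geodesics of energy $k$ with $\gamma(0)=p$ and $q\in\gamma(\mathbb R)$. As in [1], the arrival time may have either sign; Remark 1 treats positive times.

Since $S$ is simply connected, its *Mañé critical value* is
$$c=\inf\{\tfrac12\|\beta\|_\infty^2: d\beta=d\alpha\}.$$
Put $L(z,v)=\frac12|v|^2-\alpha_z(v)$. Among the Borel probability measures $\mu$ on $TS$ invariant under the magnetic flow, consider those minimizing $\int L\,d\mu$. The union of their supports is the *Mather set* $\widetilde{\mathcal M}$.

**Theorem A** (Albers–Benedetti–Maier [1, Theorem 1.1]). *We have*
$$c=\tfrac12\|\alpha\|_\infty^2=\tfrac18,\qquad \widetilde{\mathcal M}=\{(z,\tfrac14R_z):z\in S\}.$$
*For $p,q\in S$ and $k>0$ the following hold.*

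1. *If $k>\frac18$, then $\mathcal G_k(p,q)\ne\varnothing$.*
2. *If $k=\frac18$, then $\mathcal G_k(p,q)\neq\varnothing$ if and only if $\langle p,q\rangle\ne0$.*
3. *If $k<\frac18$, there are $a_k\in\mathbb R$ and $b_k>0$ such that:*
   - *(a) if $|\langle p,q\rangle|>\sqrt{1-8k}$, then $\mathcal G_k(p,q)\ne\varnothing$;*
   - *(b) if $|\langle p,q\rangle|=\sqrt{1-8k}$, then $\mathcal G_k(p,q)\ne\varnothing$ if and only if $\langle p,q\rangle=e^{i(a_k+mb_k)}\sqrt{1-8k}$ for some $m\in\mathbb Z$;*
   - *(c) if $|\langle p,q\rangle|<\sqrt{1-8k}$, then $\mathcal G_k(p,q)=\varnothing$.*

We prove parts 1–3 in the following form, which does not mention the critical value.

**Theorem B.** *Let $p,q\in S$ and $k>0$. Put $\lambda=\langle p,q\rangle$ and $r=|\lambda|$.*

- *(i) If $8k<1-r^2$, then $\mathcal G_k(p,q)=\varnothing$.*
- *(ii) If $8k=1-r^2$, then $\mathcal G_k(p,q)\ne\varnothing$ if and only if $r>0$ and*
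$$\lambda=r\exp\Big(-i\pi\big(m+\tfrac12\big)\big(\tfrac1r-1\big)\Big)\quad\text{for some }m\in\mathbb Z.\tag{1}$$
- *(iii) If $8k>1-r^2$, then $\mathcal G_k(p,q)\ne\varnothing$.*

### Previous work

The only proof of the full theorem that I know of is the original one. Its treatment of parts 1–3 has four stages:

- It shows that the angle with the Reeb field is conserved, which makes the equation of motion linear [1, §§2–3].
- It parametrizes the solutions by Clifford tori, and computes the width of the torus from that angle [1, §3].
- It inverts this parametrization to obtain a two-point criterion [1, §4.1].
- It solves the resulting complex equation, first in modulus and then in phase. This uses monotonicity properties of two auxiliary functions, orbits with many turns, and the intermediate value theorem [1, §4.2].

The critical value and Mather set are obtained in [1, §2] from a general result on Killing potentials.

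Part 1 alone also follows from a variational theorem of Contreras [3, Corollary B]. Maier [7] extended the connectivity theorem to the unit sphere of $L^2$ by reducing it to the result of [1] on $S^3$. Later papers treat supercritical energies on half Lie groups [8] and the critical value of ellipsoids [4].

### What is new

The contribution is the proof. In [1] the energy is fixed and the endpoint is steered to $q$, which requires matching both a modulus and a phase. Here we fix both endpoints and vary the travel time. The connecting orbits are then explicit, and only one real number, the energy, remains to be matched. Identity (6) below gives its sharp lower bound and the equality case together. The argument needs none of the tori, the inversion or the monotonicity analysis, and it quotes no result from the references.

We start by passing to a rotating frame. This is Larmor's classical device [6], and the rotating factor is visible in the solution formula of [1]. Related decompositions appear in Inoguchi–Munteanu [5] and Bolsinov–Konyaev–Matveev [2]. The use of orbits with many turns, and the completion of the square in $L$, are shared with [1].

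## 2. Magnetic geodesics are rotating great circles

We have $d\alpha(v,w)=iv\cdot w$, and $\nabla_{\dot\gamma}\dot\gamma$ is the tangential part of $\ddot\gamma$. So a curve $\gamma$ in $S$ is a magnetic geodesic exactly when
$$\ddot\gamma-i\dot\gamma\in\mathbb R\gamma.\tag{2}$$
Put $x(t)=e^{-it}\gamma(2t)$. Then
$$\ddot x(t)+x(t)=4e^{-it}\big(\ddot\gamma(2t)-i\dot\gamma(2t)\big).$$
Thus (2) says that $\ddot x\in\mathbb Rx$, that is, $x$ is an ordinary geodesic of $S$, possibly constant. The magnetic geodesics with $\gamma(0)=p$ are therefore exactly the curves
$$\gamma(2t)=e^{it}\big(\cos(\omega t)\,p+\sin(\omega t)\,u\big),\qquad \omega\ge0,\quad u\in T_pS,\quad |u|=1.\tag{3}$$

Since $p\cdot u=0$, we can write $\langle p,u\rangle=ia$ with $a\in[-1,1]$. Then $ip\cdot u=-a$. As $2\dot\gamma(0)=ip+\omega u$, the energy $E$ of (3) satisfies
$$8E=|ip+\omega u|^2=1-a^2+(\omega-a)^2.\tag{4}$$

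## 3. Proof of Theorem B

**Proof of (i).** Suppose that the curve (3) has energy $k$ and that $\gamma(2t)=q$. Taking the Hermitian product with $p$ gives
$$\lambda=e^{-it}(\cos\omega t+ia\sin\omega t),\qquad\text{so}\qquad r^2=a^2+(1-a^2)\cos^2\omega t.\tag{5}$$
Combining this with (4), we get
$$\boxed{\,8k-(1-r^2)=(\omega-a)^2+(1-a^2)\cos^2\omega t.\,}\tag{6}$$
The right side is nonnegative, which proves (i).

**Proof of (ii).** Let $8k=1-r^2$, so that $r<1$. For a connecting curve as above, (5) gives $|a|\le r<1$. Hence (6) forces $\omega=a$ and $\cos\omega t=0$. In particular $\omega>0$, and (5) gives $r=a=\omega$. So $r>0$ and $rt=(m+\frac12)\pi$ for some $m\in\mathbb Z$. By (5) again,
$$\lambda=e^{-it}\,ir\sin rt=re^{-it}e^{irt},$$
which is (1).

Conversely, assume that $r>0$ and that (1) holds. Put
$$\omega=r,\qquad t=(m+\tfrac12)\pi/r,\qquad u=(-1)^me^{-it}q.$$
Then $\langle p,u\rangle=(-1)^me^{it}\lambda=(-1)^mre^{irt}=ir$. So $u$ is a unit tangent vector at $p$, with $a=r$. The curve (3) satisfies $\gamma(2t)=q$, and by (4) its energy is $(1-r^2)/8=k$.

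**Proof of (iii).** If $r=1$, then $q$ lies on the curve $t\mapsto e^{i\sqrt{2k}\,t}p$, which satisfies (2) and has energy $k$.

Now let $r<1$. The point $e^{-it}q$ is never $\pm p$, so we can write uniquely
$$e^{-it}q=\cos\theta(t)\,p+\sin\theta(t)\,u(t),$$
where $\theta(t)\in(0,\pi)$ and the unit vector $u(t)\in T_pS$ depend continuously on $t\in\mathbb R$. For $t>0$ and an integer $m\ge0$, take the curve (3) with the parameters
$$u=u(t),\qquad \omega=\omega_m(t):=\frac{\theta(t)+2\pi m}{t}.$$
It reaches $q$ at time $2t$. By (4), its energy $E_m(t)$ is continuous in $t>0$. Since $\theta(0)>0$, both $\omega_m(t)$ and $E_m(t)$ tend to $\infty$ as $t\to0^+$. By the intermediate value theorem, it suffices to find $m\geq0$ and $T>0$ with $E_m(T)<k$.

There are arbitrarily large $T>0$ with $e^{iT}\lambda=ir$ (if $r=0$, every $T$ works). For such $T$ we have $\langle p,e^{-iT}q\rangle=ir$. Hence $\theta(T)=\frac\pi2$, $u(T)=e^{-iT}q$ and $a=r$. Choose $m=\lfloor rT/(2\pi)\rfloor$, so that $|\omega_m(T)-r|\le2\pi/T$. By (4),
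$$8E_m(T)=1-r^2+(\omega_m(T)-r)^2\le1-r^2+\frac{4\pi^2}{T^2}.$$
This is less than $8k$ when $T$ is large. ∎

## 4. Proof of Theorem A

**Parts 1–3.** Part 1 follows from (iii). Part 2 follows from (iii) when $r>0$ and from (ii) when $r=0$. Parts 3(a) and 3(c) are (iii) and (i). Part 3(b) is (ii), after replacing $m$ by $-m-1$, with
$$b_k=\pi\Big(\frac1{\sqrt{1-8k}}-1\Big)>0,\qquad a_k=\frac{b_k}2.$$

**The critical value.** The form $\alpha$ has norm $\frac12$ everywhere. Since $S$ is simply connected, every primitive of $d\alpha$ has the form $\alpha+df$. This has norm $\frac12$ at a maximum point of $f$. Hence $c=\frac12\|\alpha\|_\infty^2=\frac18$.

**The Mather set.** Let $\Gamma=\{(z,\frac12iz):z\in S\}=\{(z,\frac14R_z):z\in S\}$. We have
$$L(z,v)=\tfrac12\big|v-\tfrac12iz\big|^2-\tfrac18 .$$
So every probability measure $\mu$ satisfies $\int L\,d\mu\ge-\frac18$, with equality exactly when it is supported in $\Gamma$.

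Taking $\omega=0$ in (3) shows that $\Gamma$ is invariant, and that the flow on $\Gamma\cong S$ is the rotation $z\mapsto e^{it/2}z$. The normalized volume of $S$ therefore gives an invariant probability measure whose support is all of $\Gamma$. Thus the minimum is $-\frac18$ and $\widetilde{\mathcal M}=\Gamma$. ∎

## 5. Remarks

**1. Positive times.** Suppose we require $q$ to be reached at a positive time. The proof shows that (i) and (iii) are unchanged. Statement (ii) holds with $m\ge0$ in (1), because the arrival time is $(2m+1)\pi/r$.

**2. Infinite dimensions.** Sections 2 and 3 use neither compactness nor finite dimension. Theorem B thus holds, with the same proof, on the unit sphere of any complex Hilbert space. This includes the $L^2$ sphere of [7], with no reduction to $S^3$.

**3. The constant $a_k$.** The phases in (1) differ by $\pi$ from those computed in §4.2 of the arXiv version of [1]. The difference comes from a sign: there $\cos\tau$ is defined as $|w_0|^2-|w_1|^2$, but is used in §3 as $|w_1|^2-|w_0|^2$. The statement of Theorem A is unaffected, since it does not specify $a_k$.

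As a check, take $p=(1,0)$, $u=\frac13(-i,\sqrt8)$ and $\omega=\frac13$ in (3). Then $k=\frac19$ and $\gamma(3\pi)=-iu$. So $\langle p,\gamma(3\pi)\rangle=-\frac13$, the only value that (1) allows for $r=\frac13$.
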